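# Sharp Gaussian tail bounds for Rademacher sums and for martingales with bounded differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentkus and Dzindzalieta proved that the tail of a normalized Rademacher sum is at most $c_*=3.178\ldots$ times the Gaussian tail. We show that the same optimal constant holds for the maximum of any supermartingale with bounded differences; the previous constant was $4.463\ldots$. We also show that, for Rademacher sums, the best factor at level $x$ is $1+3x^{-2}+O(x^{-4}\ln x)$, and is at most $1+50x^{-2}$ for all $x>0$. The previous estimate was $1+O(1/x)$.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. Let $Z$ be standard normal, with density $\varphi$ and tail $Q(x)=\mathbb P(Z\ge x)$. Call $S=\sum_{i\le n}a_i\varepsilon_i$ *normalized* if $a_i\ge0$ and $\sum a_i^2=1$. Put
$$T(x)=\sup_{S\text{ normalized}}\mathbb P(S\ge x),\qquad c_*=\frac1{4Q(\sqrt2)}=3.17865\ldots$$

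### Previous results

Bentkus and Dzindzalieta [BD] proved
$$T(x)\le c_*Q(x),\tag{1}$$
with equality at $x=\sqrt2$. For large $x$, the best bound I know of is due to Pinelis [P12]:
$$T(x)\le Q(x)+\frac{C\varphi(x)}{9+x^2},\qquad C=14.10\ldots\tag{2}$$
Its relative error is of order $1/x$. Keller and Klein [KK] proved that $T=1/4$ on $(1,\sqrt2]$ and asked for the maximal tail in general.

For independent centered summands with $|X_i|\le a_i$, and for martingales with such differences, the best uniform constant I know of is $2e^3/9=4.463\ldots$. It is due to Pinelis [P94] and Bentkus [B], building on work of Eaton; see also [P05]. Recently Yu [Y] proved that $\mathbb E(S-t)_+<\mathbb E(Z-t)_+$ for $t\ge T_0$, where his proof takes $T_0\ge10^6$. This yields the constant $e$ for very large $x$, but does not give the optimal uniform constant.

### New results

**Theorem 1.** Let $(M_j)_{j=0}^n$ be a supermartingale with $M_0=0$ and $|M_j-M_{j-1}|\le a_j$, where the $a_j$ are constants with $\sum a_j^2\le1$. Then for all real $x$,
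$$\mathbb P\Big(\max_jM_j\ge x\Big)\le c_*Q(x),$$
and $c_*$ is optimal. For $1\le x\le2$ we also have
$$\mathbb P\Big(\max_jM_j\ge x\Big)\le\frac1{x^4-x^2+2}.\tag{3}$$
The bound (3) is strictly smaller than $c_*Q(x)$ on $(\sqrt2,2]$.

**Theorem 2.** As $x\to\infty$,
$$T(x)=Q(x)\Big(1+\frac3{x^2}+O\Big(\frac{\ln x}{x^4}\Big)\Big).$$

**Theorem 3.** For all $x>0$,
$$T(x)\le\varphi(x)\Big(\frac1x+\frac{46}{x^3}\Big)\qquad\text{and}\qquad T(x)\le\Big(1+\frac{50}{x^2}\Big)Q(x).$$

Theorem 1 contains (1), and its proof uses neither (1) nor the Berry–Esseen theorem. The first bound in Theorem 3 is smaller than both (1) and (2) for every $x\ge4.8$. On $[\sqrt2,4.8]$, the bound (2) is weaker than (1). I have not optimized the constant 50; five equal weights show that it cannot be less than $7.3$.

Theorem 1 follows from an inequality on the cube. For a nonzero $f:\{-1,1\}^n\to[0,1]$, let $\rho(f)=\mathbb E[f\varepsilon]/\mathbb Ef\in[-1,1]^n$ be its barycentre, and let $|\rho(f)|$ be the Euclidean norm.

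**Theorem 4.**

(a) If $1\le x\le2$ and $|\rho(f)|\ge x$, then $\mathbb Ef\le1/(x^4-x^2+2)$.

(b) For every nonzero $f$, we have $\mathbb Ef\le c_*Q(|\rho(f)|)$.

Subcubes give equality in (a) at $x^2=1,2,3$. I claim no novelty for these three individual values. The densities $1/2$ and $1/4$ are classical (see [Y]), and the density $1/8$ is treated by Fang and Huang [FH].

## 2. Preliminaries

### The Mills ratio

Let $r(x)=Q(x)/\varphi(x)=\int_0^\infty e^{-xs-s^2/2}\,ds$. Then $(-1)^jr^{(j)}>0$ on $\mathbb R$, and $r'=xr-1$. The signs of $r''$ and $r'''$ give
$$\frac x{x^2+1}<r(x)<\frac{x^2+2}{x^3+3x}<\frac1x\qquad(x>0).\tag{4}$$
Since $(\ln Q)'=-1/r$, the function $Q$ is log-concave, and
$$\ln\frac{Q(y)}{Q(x)}\le\frac{x-y}{r(x)}.\tag{5}$$

We use the following rounded values:

- $Q(1)=0.158655$, $Q(2)=0.0227501$, $Q(2.063)=0.019556$, $Q(2.15)=0.0157776$;
- $\varphi(1)=0.24197$, $r(2)=0.42137$, $r(2.15)=0.39893$;
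- $\varphi(Q^{-1}(0.05))=0.103136$.

Put $Y(L)=Q^{-1}(e^{-L})$ for $L>0$. Then $Y'=r(Y)$ and $(\ln Y')'=r'(Y)$. So $Y$ is increasing and concave, and $Y'$ is log-convex. Let
$$G(p)=\varphi(Q^{-1}(p))/p=\mathbb E[Z\mid Z>Q^{-1}(p)].$$

**Lemma 5.** We have $Q(G(p))\ge p/e$ for $0<p<1$, and $Q(G(p))\ge p/2.56$ for $0.05\le p<1$.

*Proof.* Let $L=\ln(1/p)$ and let $\xi$ be standard exponential. Then $G(p)=\mathbb EY(L+\xi)$. Hence $Q(G(p))\ge pe^{-m}$ is equivalent to $\mathbb EY(L+\xi)\le Y(L+m)$, that is, to
$$\mathbb E\int_m^\xi\frac{Y'(L+s)}{Y'(L+m)}\,ds\le0.$$
For $m=1$ this is Jensen's inequality.

By log-convexity of $Y'$, the integral is nondecreasing in $L$, both for $\xi>m$ and for $\xi<m$. (This is the Arrow–Pratt comparison of risk aversion.) So for $m=\ln2.56$ it suffices to check $p=0.05$. There $G(p)<2.063$ and $Q(2.063)>0.05/2.56$. ∎

### A zero-bias comparison

Let $S$ be normalized. Take $J$ with $\mathbb P(J=i)=a_i^2$ and $V$ uniform on $[0,1]$, independent of each other and of the signs. Put
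$$S^*=S-a_J\varepsilon_JV.$$
This is the zero-bias transform of Goldstein and Reinert [GR]. Given $J=i$, it replaces $\varepsilon_i$ by a uniform variable on $[-1,1]$. Therefore
$$\mathbb E[Sg(S)]=\mathbb Eg'(S^*),\qquad \mathbb E\Psi(S^*)\le\mathbb E\Psi(S)\tag{6}$$
for locally absolutely continuous $g$ and convex $\Psi$. Also
$$\mathbb E[S^*\mid\varepsilon]=\sum a_i(1-a_i^2/2)\varepsilon_i.\tag{7}$$

**Lemma 6.** $\mathbb E\Psi(S^*)\le\mathbb E\Psi(Z)$ for every convex $\Psi$.

*Proof.* Both variables are centered, so it suffices to take $\Psi(w)=(w-t)_+$. Put $\psi=\mathbb E(Z-t)_+=\varphi(t)-tQ(t)$, and note that $t+\psi>0$. Stein's equation $g'-wg=(w-t)_+-\psi$ has the standard $C^1$ solution
$$g(w)=\begin{cases}-\psi\,r(-w),&w\le t,\\ -1+(t+\psi)\,r(w),&w\ge t.\end{cases}$$
On these two half-lines, $wg(w)$ equals $\psi(1+r'(-w))$ and $-w+(t+\psi)(1+r'(w))$ respectively. Both expressions are concave because $r'''<0$. Being $C^1$, the function $wg(w)$ is concave on $\mathbb R$. By (6),
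$$\mathbb E(S^*-t)_+-\psi=\mathbb E[Sg(S)]-\mathbb E[S^*g(S^*)]\le0.\qquad∎$$

**Lemma 7.** Let $S$ be normalized, $\tau=\max a_i$ and $\kappa=(1-\tau^2/2)^{-1}$. For $x\ge\tau$,
$$\mathbb P(S\ge x)\le\kappa^2\,Q\big((x-\tau)/\kappa\big).$$

*Proof.* Condition on $J=i$ and on $X=S-a_i\varepsilon_i$. If $X-a_i\ge x$, then $S^*\ge x$. If $X-a_i<x\le X+a_i$, then $S\ge x$ has probability $1/2$, and $S^*\ge X\ge x-\tau$ also has probability $1/2$. Hence, by (6),
$$\mathbb P(S\ge x)\le\mathbb P(S^*\ge x-\tau)=\mathbb E\Psi(S),\qquad\Psi(w)=w(w-x+\tau)_+.$$
The function $\Psi$ is convex, so $\mathbb E\Psi(\sum b_i\varepsilon_i)$ is nondecreasing in each $|b_i|$. Since $a_i\le\kappa a_i(1-a_i^2/2)$, formula (7), Jensen's inequality and Lemma 6 give
$$\mathbb E\Psi(S)\le\mathbb E\Psi(\kappa S^*)\le\mathbb E\Psi(\kappa Z)=\kappa^2Q\big((x-\tau)/\kappa\big).\qquad∎$$

## 3. Proof of Theorem 4

For $f$ with $\rho=\rho(f)\ne0$, we reflect coordinates so that all $\rho_i\ge0$, and write
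$$p=\mathbb Ef,\quad a=\rho/|\rho|,\quad S=\sum a_i\varepsilon_i,\quad\beta=\sum a_i^4,\quad\mathbb E_f[\,\cdot\,]=\mathbb E[f\,\cdot\,]/p.$$
Thus $\mathbb E_fS=|\rho|$. Apply Cauchy–Schwarz to $p|\rho|=\mathbb E[(f-p)S]$ and to $p|\rho|\le\mathbb E[fS_+]$. This gives
$$p\le\frac1{1+|\rho|^2},\qquad p\le\frac1{2|\rho|^2}.\tag{8}$$

### Part (a)

Fix $n$ and $x\in[1,2]$. By compactness, choose $f$ of largest mean subject to $|\rho(f)|\ge x$. By (8), $p\le1/2$.

No $g$ of mean $p$ has $|\rho(g)|>x$, since mixing it slightly with the constant 1 would increase the mean. So $|\rho(f)|=x$, and $f$ maximizes $\mathbb E[gS]$ among all $g$ of mean $p$. Hence, for some $t$, we have $f=1$ on $\{S>t\}$ and $f=0$ on $\{S<t\}$.

Since $p\le1/2$, it follows that $f=0$ on $\{S<0\}$ and $\mathbb E[f;S=0]\le\frac12\mathbb P(S=0)$. Therefore
$$\mathbb EH(S)\ge2p\,\mathbb E_fH(S)\quad\text{for every even }H\ge0.\tag{9}$$

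Put
$$k=x^2,\quad N=k^2-k+2,\quad b=x-\frac1x,\quad s=1-\frac2k,\quad\delta=\frac1k-\beta.$$
Here $\delta\ge0$ because $a_i\le1/x$.

When $a_i>0$, the function $f$ is nondecreasing in $\varepsilon_i$, while $S-a_i\varepsilon_i$ does not depend on $\varepsilon_i$. Thus
$$0\le\sum_ia_i\mathbb E_f\big[\varepsilon_i(S-a_i\varepsilon_i-b)^2\big]=\mathbb E_f\Big[S(S-b)^2-2(S-b)+\sum_ia_i^3\varepsilon_i\Big].$$
Since $\mathbb E_f\varepsilon_i=xa_i$, this says
$$\mathbb E_f[S(S-b)^2]\ge\frac1x+x\delta.\tag{10}$$

Let $\Phi(w)=(w^2-s)^2-\frac Nx\,w(w-b)^2$. Direct expansion gives
$$\Phi(w)-\Phi(x)-\Phi'(x)(w-x)=(w-x)^2\Big[(w-x)^2+\frac{4k-N}x\,w\Big].$$
As $N\le4k$ for $1\le k\le4$, the right side is nonnegative for $w\ge0$. So $\mathbb E_f\Phi(S)\ge\Phi(x)=N^2/k^2-N/k$. Together with (10), this gives
$$\mathbb E_f(S^2-s)^2\ge N\,(N/k^2+\delta).$$
On the other hand, $\mathbb ES^4=3-2\beta$ gives
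$$\mathbb E(S^2-s)^2=2\,(N/k^2+\delta).$$
Now (9) yields $pN\le1$. ∎

### Part (b) when $x=|\rho(f)|\le2$

For $0\le x\le1$, convexity of $Q$ gives $c_*Q(x)\ge\frac12+0.76(1-x)$. Also
$$\frac1{1+x^2}=\frac12+(1-x)\frac{1+x}{2(1+x^2)}\le\frac12+0.61(1-x).$$
So (8) suffices.

For $1\le x\le\sqrt2$, the function $2c_*x^2Q(x)$ is log-concave and is at least 1 at both endpoints. Again (8) suffices.

For $\sqrt2\le x\le2$, regard $N=x^4-x^2+2$ as a function of $x$. The derivative of $c_*Q-1/N$ has the sign of $N'/(N^2\varphi)-c_*$. With $k=x^2\in[2,4]$,
$$x\frac d{dx}\ln\frac{N'}{N^2\varphi}=\frac{6k-1}{2k-1}+k-\frac{8k^2-4k}N\le\frac{3k^3-16k^2+7k+22}{3N}<0.$$
Here we bounded the first fraction by $11/3$; the cubic is convex on $[2,4]$ and negative at both ends.

So the derivative of $c_*Q-1/N$ changes sign at most once, from plus to minus. The function vanishes at $\sqrt2$ and is positive at 2, since $c_*Q(2)>0.0723>1/14$. Therefore
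$$1/N<c_*Q\quad\text{on }(\sqrt2,2],\tag{11}$$
and part (a) suffices.

### Part (b) in general

Fix $n$. The ratio $\mathbb Ef/Q(|\rho(f)|)$, extended by 0 at $f=0$, is continuous because $|\rho(f)|\le\sqrt n$. Let $f$ attain its maximum $c$, and suppose $c>c_*$. By the previous case, $x=|\rho(f)|>2$. Assume that $\rho_1=\max_i\rho_i$, and put $z=\rho_1^2$. We derive incompatible lower and upper bounds on $z$.

**Lower bound on $z$.** Take $t=Q^{-1}(p)$. By (7) and Lemma 6,
$$px(1-\beta/2)=\mathbb E[fS^*]\le tp+\mathbb E(Z-t)_+=pG(p).$$
So $z\ge x^2\beta\ge2x(x-G(p))$. Combining this with Lemma 5, (5) and $p>c_*Q(x)$ gives
$$z>2xr(x)\ln(c_*/\gamma),$$
where we may always take $\gamma=e$, and may take $\gamma=2.56$ if $p\ge0.05$. The function $xr=1+r'$ is increasing, and $c_*Q(2.15)>0.05$. Hence
$$\begin{aligned}z&>2(0.8427)(0.2164)>0.364&&\text{if }2<x\le2.15,\\ z&>2(0.8576)(0.1564)>0.268&&\text{if }x>2.15.\end{aligned}\tag{12}$$

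**Upper bound on $z$.** We split along the first coordinate, in the spirit of the inductions in [BGH] and [Y]. Put
$$y(s)=Q^{-1}\big((1+s)Q(x)\big),\qquad\Lambda(s)=(1+s)y(s),\qquad\Lambda(-1)=0.$$
The functions $f_\pm(\varepsilon)=f(\pm1,\varepsilon_2,\dots,\varepsilon_n)$ have means $p(1\pm\rho_1)$. Maximality of $c$ gives $|\mathbb E[f_\pm\varepsilon]|\le p\Lambda(\pm\rho_1)$. The average of these two vectors is $p(0,\rho_2,\dots,\rho_n)$. So
$$\sqrt{x^2-z}\le\tfrac12\big(\Lambda(\rho_1)+\Lambda(-\rho_1)\big).\tag{13}$$

Differentiating gives $\Lambda'=y-r(y)$ and $\Lambda''=-h(y)/(1+s)$, where $h=r(1-r')$. Like $r$ and $-r'$, the function $h$ is the Laplace transform of a positive measure, so it is decreasing and log-convex. Consequently
$$\alpha:=-\frac{rh'}h=-r'+\frac{rr''}{1-r'}$$
is positive and decreasing. Using $r''=r+xr'$, we find $\alpha(2)<0.2$ and $\alpha(2.15)<0.18$.

The function $\ln h(Y(L))$ has derivative $-\alpha(Y(L))$, so it is convex. Its tangent at $L=-\ln Q(x)$ gives $h(y(s))\ge h(x)(1+s)^\alpha$, where now $\alpha=\alpha(x)$. By Taylor's formula, the right side of (13) is at most
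$$x-h(x)\int_0^{\rho_1}(\rho_1-s)\frac{(1+s)^{\alpha-1}+(1-s)^{\alpha-1}}2\,ds=x-\frac{h(x)z}2\sum_{j\ge0}c_jz^j,$$
where $c_j=\frac2{(2j+2)!}\prod_{i=1}^{2j}(i-\alpha)>0$. Rearranging,
$$xh(x)\,(1+c_1z+c_2z^2+c_3z^3)\le\frac2{1+\sqrt{1-z/x^2}}\le1+\frac z{4x^2}+0.15\frac{z^2}{x^4}.\tag{14}$$
For the last step, the middle expression is a power series in $z/x^2\le1/4$ with positive coefficients, so it suffices to check $z/x^2=1/4$.

Finally, $xh(x)=1-r'(x)^2$ is increasing. This gives the following table.

| Range | $xh(x)>$ | $c_1,c_2,c_3\ge$ | Consequence of (14) |
|---|---|---|---|
| $x>2$ | $0.9752$ | $0.12,\ 0.0425,\ 0.021$ | $0.0545z+0.032z^2+0.02z^3\le0.0248$ |
| $x>2.15$ | $0.9797$ | $0.1243,\ 0.0446,\ 0.022$ | $0.0676z+0.036z^2+0.02z^3\le0.0203$ |

The first polynomial exceeds $0.025$ at $z=0.364$, and the second exceeds $0.021$ at $z=0.268$. In both ranges this contradicts (12). ∎

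## 4. Proof of Theorem 1

The case $x\le0$ is trivial, so let $x>0$. Enlarge the $a_j$ so that $\sum a_j^2=1$, and put $S=\sum a_j\varepsilon_j$. Stop the supermartingale when it first reaches $[x,\infty)$. This preserves the hypotheses, so it suffices to bound $q=\mathbb P(M_n\ge x)$. Assume $q>0$.

If $\Psi$ is nondecreasing and convex, bounding it by its chord gives
$$\mathbb E[\Psi(M_j)\mid\mathcal F_{j-1}]\le\tfrac12\Psi(M_{j-1}+a_j)+\tfrac12\Psi(M_{j-1}-a_j).$$
Iterating backwards gives the classical comparison $\mathbb E\Psi(M_n)\le\mathbb E\Psi(S)$.

Choose $t$ and $f:\{-1,1\}^n\to[0,1]$ with $\mathbb Ef=q$, such that $f=1$ on $\{S>t\}$ and $f=0$ on $\{S<t\}$. Then
$$q(x-t)\le\mathbb E(M_n-t)_+\le\mathbb E(S-t)_+=\mathbb E[f(S-t)]\le q\big(|\rho(f)|-t\big).$$
Thus $|\rho(f)|\ge x$, and Theorem 4 gives both bounds. The strict comparison is (11). The sum $(\varepsilon_1+\varepsilon_2)/\sqrt2$ at $x=\sqrt2$ shows that $c_*$ is optimal. ∎

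## 5. Proof of Theorem 2

Put $\Gamma(u)=u^2/2-\ln\cosh u$. Since $\Gamma''=\tanh^2$ increases on $(0,\infty)$, so does $\Gamma(u)/u^2$. The standard bound $\tanh u\le u-u^3/3+2u^5/15$ for $u\ge0$ then gives
$$\Gamma(u)\ge\frac{u^4}{12}-\frac{u^6}{45},\qquad\Gamma(u)\ge\frac{u^2\min(u^2,1)}{17}.\tag{15}$$

We also need a complex version. For $u>0$ and $|t|\le u$, we have $|\cosh(u+it)|^2=\cosh^2u-\sin^2t$ and
$$t^2-\frac{\sin^2t}{\cosh^2u}=(t^2-\sin^2t)+\sin^2t\tanh^2u\le2t^2\min(u^2,1).$$
Therefore
$$\ln|\cosh(u+it)|\le\frac{u^2-t^2}2-\Gamma(u)\Big(1-\frac{17t^2}{u^2}\Big).\tag{16}$$

In the rest of this section $x$ is large and all implied constants are absolute.

### Upper bound

Let $S$ be normalized with $a_1\ge\dots\ge a_n>0$, and put $\eta=300x^{-2}\ln x$. Let $m$ be the largest index with $\sigma^2:=\sum_{i\ge m}a_i^2\ge\eta$. Write
$$a=a_m,\qquad u=xa,\qquad B=\sum_{i<m}a_i\varepsilon_i.$$

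We have $\sum_{i\le m}a_i^2>1-\eta$. If $u^2\ge\eta$, Chernoff's bound and (15) give
$$\mathbb P(S\ge x)\le\exp\Big(-\frac{x^2}2-\sum_i\Gamma(xa_i)\Big)\le\exp\Big(-\frac{x^2}2-\frac{(1-\eta)\eta x^2}{17}\Big)\le Q(x).$$
So assume $u^2<\eta$. Then $\sigma^2\le2\eta$.

**Step 1: replacing the small weights by a Gaussian.** Put $\kappa=(1-a^2/(2\sigma^2))^{-1}$. Apply Lemma 7 to $(S-B)/\sigma$, conditionally on $B$. With $Z$ independent of $B$, this gives
$$\mathbb P(S\ge x)\le\mathbb P(B>x-a)+\kappa^2\,\mathbb P(B+\kappa\sigma Z\ge x-a).\tag{17}$$
By Hoeffding's inequality, the first term is at most $\exp\big(-\frac{(x-a)^2}{2(1-\eta)}\big)=O(x^{-4})Q(x)$. Moreover,
$$\kappa^2=1+O(a^2/\sigma^2)=1+O(u^2),\qquad\nu^2:=\operatorname{Var}(B+\kappa\sigma Z)=1+O(a^2).$$
Put $W=(B+\kappa\sigma Z)/\nu$ and $y=(x-a)/\nu$. By (4) and (5),
$$Q(y)\le Q(x)\exp\big(u+O(u/x^2+u^2)\big).\tag{18}$$

**Step 2: the gain from the large weights.** Let $\lambda=y+1/y$, so that $\lambda/\nu=x(1+O(x^{-2}))$. Let $d=\min(1,x^2u^2/12)$. Since $a_i\ge a$ for $i<m$, the monotonicity of $\Gamma(u)/u^2$ and (15) give
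$$D:=\min\Big(1,\sum_{i<m}\Gamma(\lambda a_i/\nu)\Big)\ge(1-O(\eta))\,d.$$

The variable $W$ has variance 1 and a Gaussian component of variance at least $\eta$. Laplace inversion gives
$$\mathbb P(W\ge y)=\frac1{2\pi}\int_{\mathbb R}\frac{\mathbb Ee^{(\lambda+is)(W-y)}}{\lambda+is}\,ds.$$
For $|s|>\lambda/5$ we use $|\mathbb Ee^{(\lambda+is)W}|\le e^{\lambda^2/2-\eta s^2/2}$. This range contributes $O(x^{-4})Q(y)$.

For $|s|\le\lambda/5$ we use (16) and an elementary bound on the denominator:
$$|\mathbb Ee^{(\lambda+is)W}|\le\exp\Big(\frac{\lambda^2-s^2}2-D+\frac{17Ds^2}{\lambda^2}\Big),\qquad\frac1{|\lambda+is|}\le\frac1\lambda\Big(1-\frac{s^2}{2\lambda^2}+\frac{s^4}{\lambda^4}\Big).$$
So this range contributes at most
$$\frac{\varphi(y)e^{1/(2y^2)}}{\lambda}\,e^{-D}\Big(1-\frac1{2\lambda^2}+O\Big(\frac D{x^2}+\frac1{x^4}\Big)\Big)=Q(y)\,e^{-D}\Big(1+O\Big(\frac D{x^2}+\frac1{x^4}\Big)\Big).$$
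The equality uses $Q(y)=\varphi(y)y^{-1}(1-y^{-2}+O(y^{-4}))$.

**Step 3: optimization.** Combining Step 2 with (17) and (18),
$$\frac{\mathbb P(S\ge x)}{Q(x)}\le\exp\Big((1+O(\eta))u+O(u^2)-(1-O(\eta))d+O(x^{-4})\Big).$$
If $d=1$, the exponent is negative because $u^2<\eta$. Otherwise $d=x^2u^2/12$, and $O(u^2)$ is absorbed into $O(\eta)d$. Since
$$\max_u\big(u-x^2u^2/12\big)=3/x^2,$$
the exponent is at most $3x^{-2}(1+O(\eta))$. This proves the upper bound.

### Lower bound

Let $j=\lceil x^4/6\rceil$. Let $n$ be the largest integer with $n\le j^2/x^2$ and $n\equiv j\pmod2$. Take $S=n^{-1/2}\sum_{i\le n}\varepsilon_i$. Then $y=j/\sqrt n$ is a value of $S$, and
$$n=\frac{x^6}{36}\big(1+O(x^{-4})\big),\qquad0\le y^2-x^2=O(x^{-4}),\qquad Q(y)=Q(x)\big(1+O(x^{-4})\big).$$

By Stirling's formula, uniformly over the values $w\in[y,3y]$ of $S$,
$$\mathbb P(S=w)=\frac{2\varphi(w)}{\sqrt n}\exp\Big(-\frac{w^4}{12n}+O(x^{-4})\Big)\ge\big(1-O(x^{-4})\big)\frac{2\chi(w)}{\sqrt n},$$
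where $\chi(w)=\varphi(w)(1-w^4/(12n))$. For large $x$, the function $\chi$ is positive and convex on $[y,3y]$, so the trapezoidal rule overestimates its integral. The lattice spacing is $2/\sqrt n$. Hence
$$\mathbb P(S\ge y)\ge\big(1-O(x^{-4})\big)\Big(\int_y^{2y}\chi+\frac{\chi(y)}{\sqrt n}\Big)\ge Q(y)\Big(1-\frac{y^4}{12n}+\frac y{\sqrt n}-O(x^{-4})\Big).$$
Here we used $\int_y^\infty w^4\varphi(w)\,dw=(y^4+O(y^2))Q(y)$ and $\varphi(y)\ge yQ(y)$. The last bracket equals $1-3/x^2+6/x^2-O(x^{-4})$. Since $y\ge x$, the lower bound follows. ∎

## 6. Proof of Theorem 3

Put $F(x)=\varphi(x)(x^{-1}+46x^{-3})$ and $k=x^2$. If $k\le22$, then (4) gives
$$\frac{F(x)}{Q(x)}\ge\Big(1+\frac{46}k\Big)\frac{k+3}{k+2}>c_*,$$
and also $1+50/k>c_*$. So Theorem 1 gives both claims in this range. If $k>22$, then (4) gives
$$F(x)/Q(x)\le(1+46/k)(1+1/k)\le1+50/k.$$

It remains to prove $\mathbb P(S\ge x)\le F(x)$ for $k>22$. We use the induction on $n$ from [BGH], treating small and large weights separately as in [BD] and [P12].

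Let $\tau=\max a_i$. If $\tau=1$, and in particular if $n=1$, the probability is zero. Otherwise put
$$u=x\tau,\quad v=\tau/x,\quad U=u+v,\quad\vartheta=\sqrt{1-\tau^2},\quad\theta=\frac{46}{k+46},\quad\omega_0=\frac{20\theta}k<0.615.$$

### Case 1: $U^2\le\omega_0$

Here $\tau^2\le1/22$ and $v\le1/22$. Use Lemma 7, the bound $Q(w)\le\varphi(w)/w$, and $\kappa^{-2}\ge1-\tau^2$. They give $\mathbb P(S\ge x)\le e^E\varphi(x)/x$, where
$$\begin{aligned}E&=3\ln\kappa-\ln(1-v)+\tfrac12\big(k-(x-\tau)^2(1-\tau^2)\big)\\&\le1.54\tau^2+(v+0.53v^2)+\big(u+\tfrac12u^2-\tfrac12\tau^2\big)\le U+0.53U^2.\end{aligned}$$
The last step uses $\tau^2=uv$.

Let $\ell=\ln(1+46/k)$. Then $\omega_0=\frac{80}{46}\sinh^2(\ell/2)$, so $\sqrt{\omega_0}/\ell$ increases with $\ell$. At $k=22$ this ratio is less than $0.7$. Therefore
$$E\le0.7\ell\,(1+0.53\cdot0.79)<\ell,$$
which gives $\mathbb P(S\ge x)\le F(x)$.

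### Case 2: $U^2>\omega_0$

Put $A_\pm=(x\pm\tau)/\vartheta>0$. Condition on the sign with the largest weight. The induction hypothesis gives
$$\mathbb P(S\ge x)\le K:=\tfrac12\big(F(A_-)+F(A_+)\big).$$
We show that $K\le F(x)$. For $\tau\ge1/x$ both $A_\pm$ increase with $\tau$, and $F$ is decreasing. So we may assume $u\le1$. Put $W=U/\vartheta^2$ and $\omega=W^2$. Then
$$\omega_0\le\omega\le(23/21)^2<1.2.$$

For $j=1,3$, let $R_j$ be the average of $\varphi(A_\pm)A_\pm^{-j}$ divided by $\varphi(x)x^{-j}$. Then $K/F(x)=(1-\theta)R_1+\theta R_3$, so
$$\ln\frac K{F(x)}\le\ln R_1+\theta\Big(\frac{R_3}{R_1}-1\Big).\tag{19}$$
Put $w=u/\vartheta^2+\operatorname{artanh}v$, and note that $w\le W$. Direct substitution gives
$$R_1=\frac{\vartheta\,e^{-uW/2}\cosh w}{\sqrt{1-v^2}},\qquad\frac{R_3}{R_1}=\frac{\vartheta^2(1+v^2+2v\tanh w)}{(1-v^2)^2}.$$

To bound $R_1$, use $W-u=W\tau^2+v$ and $\tau^2=uv$:
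$$\ln R_1\le-\Gamma(W)+\frac{W(W-u)-\tau^2+v^2}2=-\Gamma(W)+\tau^2\Big(\frac{W^2+vW}2+\frac1k\Big).$$
We have $v\le W/23$ and $\omega/\tau^2\ge k+2$. So (15) gives
$$\ln R_1\le\tau^2\Big(-(k+2)\Big(\frac\omega{12}-\frac{\omega^2}{45}\Big)+0.53\,\omega+\frac1k\Big).$$

To bound $R_3/R_1$, use $v\vartheta^2W=\tau^2(1+1/k)$, the polynomial bound on $\tanh$, and $v\le1/k<1/22$:
$$\frac{R_3}{R_1}-1\le\frac{\tau^2}{(1-v^2)^2}\Big[2\Big(1+\frac1k\Big)\Big(1-\frac\omega3+\frac{2\omega^2}{15}\Big)-1+\frac3k\Big]\le\tau^2(1.24-0.7\omega+0.29\omega^2).$$

By (19), it now suffices to show that
$$\Delta(\omega):=(k+2)\Big(\frac\omega{12}-\frac{\omega^2}{45}\Big)-0.53\,\omega-\frac1k-\theta(1.24-0.7\omega+0.29\omega^2)\ge0.$$
The function $\Delta$ is concave, so we check the endpoints of $[\omega_0,1.2]$. Since $\theta<0.68$,
$$\Delta(1.2)\ge1.632-0.636-0.046-0.556>0.$$
Since $k\omega_0=20\theta$ and $\omega_0<0.615$,
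$$\begin{aligned}\frac{\Delta(\omega_0)}{\omega_0}&=k\Big(\frac1{12}-\frac1{920}-0.062\Big)+\frac16-0.58-\frac{2\omega_0}{45}+\theta\Big(0.7-\frac49-0.29\omega_0\Big)\\&\ge0.0202k-0.441>0.\end{aligned}$$
This completes the induction. ∎
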